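\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\bx{{\bf x}}\def\bk{{\bf k}}\def\bK{{\bf K}}\def\bv{{\bf v}}
\def\buu{{\bf u}}\def\bn{{\bf n}}\def\bt{{\bf t}}\def\bw{{\bm w}_1}
\def\mca{{\mathcal A}}\def\mcb{{\mathcal B}}\def\mcd{{\mathcal D}}
\def\mce{{\mathcal E}}\def\mcg{{\mathcal G}}\def\mch{{\mathcal H}}
\def\mcj{{\mathcal J}}\def\mcp{{\mathcal P}}\def\mcr{{\mathcal R}}
\def\mct{{\mathcal T}}\def\mcv{{\mathcal V}}\def\mcx{{\mathcal X}}
\def\mcy{{\mathcal Y}}\def\pp{{\mathsf p}}\def\EE{{\mathsf E}}
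\def\He{\mch^\delta_{edge}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title{Edge states and corner states along edges of arbitrary direction in super honeycomb structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Schr\"odinger operator with a super honeycomb lattice potential has a double Dirac cone, which can be gapped in two ways without breaking $\mcp\mct$ symmetry. Cao and Zhu proved that a domain wall of strength $\delta$ between the two deformed media carries two edge states whose energies differ at order $\delta^2$. Their theorem treats a straight rational edge at zero parallel quasi-momentum, under a second-order non-degeneracy condition. We describe the spectrum at the scale $\delta^2$ for straight edges of every direction and for edges curved on the scale $\delta^{-2}$. The rescaled edge operator is within $O(\delta)$, in the norm resolvent sense, of a one-dimensional Dirac operator on the edge. Its mass is proportional to $\cos3(\theta-\theta_0)$, where $\theta$ is the angle of the normal. For rational edges this gives exactly two edge state curves and a uniform formula for them, without the second-order condition. For irrational edges it gives a gap in the $L^2(\R^2)$ spectrum, without a Diophantine condition. For bent edges it gives a corner state whenever the mass has opposite signs on the two arms. We verify all hypotheses, and that the mass is not identically zero, in the strong binding regime.
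\end{abstract}

\section{Introduction and notations}

\subsection{Introduction}

Two periodic insulators placed side by side can guide waves along their interface at energies where neither of them conducts. For honeycomb media with broken $\mcp\mct$ symmetry this is well understood \cite{FLW16,Dr,DW}. In the $\mcp\mct$ symmetric media considered here, the interface carries two modes that travel in opposite directions and can couple. The coupling decides whether the interface conducts or insulates. In this paper we compute it for an interface of any direction, straight or slowly curved.

Honeycomb potentials generically have Dirac cones at the $K$ and $K'$ points \cite{FW}. In a cell three times as large, both cones move to the $\Gamma$ point and form a double Dirac cone, and the smaller period survives as a folding symmetry \cite{CZ23}. Wu and Hu proposed breaking this symmetry by shrinking or expanding the hexagons \cite{WH}. Lattice computations for such structures show edge modes that are gapped in some directions and gapless in others, as well as states bound to corners \cite{Yang,Sheng}.

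Rigorous results exist for several related models. For discrete Hamiltonians with a straight sharp interface, Miao and Zhu studied zero-energy edge states \cite{MZ}. Ammari and Qiu counted the interface modes that bifurcate from a double Dirac cone and proved their stability under reflection symmetric perturbations \cite{AQ1}. They also showed that valley-Hall modes survive a sharp bend \cite{AQ2}. Wave packets along curved domain walls have been constructed for Dirac equations \cite{Bal,HXZ}. There the edge mode is massless.

For continuum Schr\"odinger operators, the domain wall theory was founded by Fefferman, Lee-Thorp and Weinstein \cite{FLW16}. Drouot \cite{Dr} and Drouot and Weinstein \cite{DW} counted the edge states of rational edges by resolvent expansions at the energy scale $\delta$. Amenoagbadji and Weinstein obtained an expansion at the same scale for irrational edges with broken time reversal symmetry \cite{AW}. The $\mcp\mct$ symmetric problem must be resolved at the finer scale $\delta^2$. The closest earlier result is due to Cao and Zhu \cite[Theorem 5.1]{CZ24}. For a rational edge and $k_\parallel=0$, and assuming that a certain second-order coefficient is nonzero, they construct two eigenvalues $E_D+\delta^2\mce^{(2)}_j+o(\delta^2)$ with $\mce_1^{(2)}\ne\mce_2^{(2)}$. We consider
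\[
\He=-\Delta+V(\bx)+\delta\,\eta\big(\delta^{-1}d(\delta^2\bx)\big)W(\bx),
\]
where $d$ is the signed distance to a curve. For a line with normal $\bn$ the wall is $\eta(\delta\bn\cdot\bx)$, which is their model. Our main result, Theorem \ref{thm-main}, states that $\delta^{-2}(\He-E_D)$ is approximated in the norm resolvent sense, with error $O(\delta)$, by
\[
\mcb=-iv_F\sigma_2\partial_s+m_\star+\mu(\theta(s))\,\sigma_1,\qquad \mu(\theta)=\mu_0\cos3(\theta-\theta_0).
\]
Here $s$ is arclength, $\theta(s)$ is the angle of the normal, and the constants are explicit. For a rational edge we deduce that there are exactly two eigenvalues near $E_D$ at each momentum $|k|\le c_0\delta$, namely
\[
\mce_\pm(k)=E_D+\delta^2m_\star\pm\sqrt{v_F^2k^2+\delta^4\mu(\theta)^2}+O(\delta^3+\delta|k|).
\]
This uses the no-fold condition of \cite{CZ24} but not its second-order condition. Under the omnidirectional no-fold condition used in \cite{AW}, we show that a straight edge with $\mu(\theta)\neq0$, rational or not, has a gap of width $2|\mu(\theta)|\delta^2+O(\delta^3)$ in its $L^2(\R^2)$ spectrum. The error is uniform in $\theta$.

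The sign of $\mu$ has a topological meaning. A Dirac operator whose mass changes sign has a zero mode \cite{JR}, and physicists use this to explain corner states; see for example \cite{Sheng}. We prove this mechanism for $\He$. In particular, a rounded $120^\circ$ corner between two gapped edges always binds an $L^2(\R^2)$ eigenfunction. We know of no earlier proof of corner states for this continuum model.

Section \ref{sec-op} introduces the operators. Section \ref{sec-near} computes the bifurcation matrices and reduces functions of energy near $E_D$ to a two-dimensional Dirac equation. Section \ref{sec-multi} derives $\mcb$ by a multiscale expansion with error bounds. Section \ref{sec-main} states and proves the main theorems. Section \ref{sec-corner} treats corner states, and Section \ref{sec-ex} verifies the hypotheses for deep potential wells.

\subsection{Notations}
\begin{itemize}
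\item Lattices: $R^*$ is the counterclockwise rotation by $2\pi/3$, and ${\bf U}=\Z\buu_1\oplus\Z\buu_2$ with $\buu_2=-R^*\buu_1$. Its cell is $\Omega$ and its dual lattice is ${\bf U}^*$. The Brillouin zone $\Omega^*$ is the hexagon centered at $0$, with equivalent boundary points counted once. The folding periods are $\bv_1=\frac13(2\buu_1-\buu_2)$ and $\bv_2=\frac13(\buu_1+\buu_2)$.
\item Symmetries: $\mcr f(\bx)=f(R^*\bx)$, $\mcp f(\bx)=f(-\bx)$, $\mct f=\bar f$ and $\mcv_1f(\bx)=f(\bx+\bv_1)$.
\item $\chi$ is the space of ${\bf U}$-periodic $L^2_{loc}$ functions, with $\la f,g\ra_\Omega=|\Omega|^{-1}\int_\Omega\bar fg$. We put $\tau=e^{2\pi i/3}$. The subspace $\chi_{\xi_1,\xi_2}$ is defined by $\mcv_1=\xi_1$ and $\mcr=\xi_2$. The eigenspaces of $\mcv_1$ are called valleys.
\item Directions: $\bn_\theta=(\cos\theta,\sin\theta)$ and $\bt_\theta=(\sin\theta,-\cos\theta)$. We write $D=-i\partial$ and $\pp_\theta=2\bn_\theta\cdot D_\bx$.
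\item Matrices: $\sigma_j$ are the Pauli matrices, $Z[z]=\left(\begin{smallmatrix}0&z\\ \bar z&0\end{smallmatrix}\right)$, and
\[
\Gamma_1=\sigma_3\otimes\sigma_1,\qquad\Gamma_2=-\sigma_3\otimes\sigma_2,\qquad\Gamma_3=\sigma_1\otimes I .
\]
The $\Gamma_j$ are Hermitian, anticommute, and square to $I$. We write $\bk\cdot\Gamma=k_1\Gamma_1+k_2\Gamma_2$.
\item Unmarked norms are $L^2$ or operator norms. Inner products are conjugate linear in the first entry.
\end{itemize}

\section{Bulk and edge operators}\label{sec-op}

This section fixes the potentials, the edges and the function spaces.

\subsection{Bulk operators}

\begin{definition}{\bf (Bulk potentials)}
A super honeycomb lattice potential is a smooth real function $V$ that is invariant under $\mcr$ and $\mcp$ and has periods $\bv_1,\bv_2$. A folding symmetry breaking potential is a smooth, real, even function $W\in\chi_{\tau,1}\oplus\chi_{\bar\tau,1}$.
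\end{definition}

Let $\mch_V=-\Delta+V$. Throughout we make the two first-order assumptions of \cite{CZ24}.
\begin{itemize}
\item[(H1)] For some $E_D\in\R$, the kernel of $L_0=\mch_V-E_D$ in $\chi$ has an orthonormal basis
\[
\phi_1\in\chi_{\tau,\tau},\quad\phi_2=\mcp\mct\phi_1\in\chi_{\tau,\bar\tau},\quad\phi_3=\mcp\phi_1\in\chi_{\bar\tau,\tau},\quad\phi_4=\mct\phi_1\in\chi_{\bar\tau,\bar\tau},
\]
and $v_F=|\la\phi_1,\pp_0\phi_2\ra_\Omega|\neq0$.
\item[(H2)] $c_\sharp=\la\phi_1,W\phi_3\ra_\Omega\neq0$.
\end{itemize}
We choose the phase of $\phi_1$ so that $\la\phi_1,\pp_0\phi_2\ra_\Omega=v_F$, and write $\Phi=(\phi_1,\dots,\phi_4)^T$. Let $P$ be the orthogonal projection of $\chi$ onto the kernel. Put $Q=1-P$ and $\mcg=L_0^{-1}Q$. The Bloch fibers of $\mch_V-E_D$ are the operators $L_0(\bk)=L_0+2\bk\cdot D_\bx+|\bk|^2$ on $\chi$.

\begin{definition}{\bf (No-fold conditions)}
The no-fold condition holds for an edge vector $\bw\in{\bf U}$ if $L_0(\bk)$ is invertible for all $\bk\notin{\bf U}^*$ with $\bk\cdot\bw=0$. It holds omnidirectionally if $L_0(\bk)$ is invertible for all $\bk\notin{\bf U}^*$.
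\end{definition}

In \cite{CZ24} the first condition is stated for the four bands through $E_D$. This is equivalent. Near $\bk=0$ two of these bands lie below $E_D$ and two above, and the bands are ordered and continuous.

\subsection{Domain wall modulated edge operators}

\begin{definition}{\bf (Domain wall functions)}
A real function $\eta\in C^2(\R)$ is a domain wall function if $\eta(\zeta)\to\pm1$ as $\zeta\to\pm\infty$ and $\eta',\eta''$ are bounded.
\end{definition}

\begin{definition}{\bf (Admissible edges)}
Let $\Sigma=\R$ or $\R/\ell\Z$. Let $\gamma:\Sigma\to\R^2$ be a smooth proper embedding with $\gamma'(s)=\bt_{\theta(s)}$, where $\theta$ is smooth on $\R$. We call $\gamma$ admissible if each derivative of $\theta$ of positive order is bounded and, for some $r_0>0$ with $r_0\sup|\theta'|\le\frac12$, the map $(s,r)\mapsto\gamma(s)+r\bn_{\theta(s)}$ is a diffeomorphism of $\Sigma\times(-r_0,r_0)$ onto the $r_0$-neighborhood of the curve.
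\end{definition}

Such a curve divides the plane in two. Let $d$ be the signed distance to it, positive on the side to which $\bn_{\theta(s)}$ points. With the slow variable $X=\delta\bx$, set
\[
M(X)=\eta\big(\delta^{-1}d(\delta X)\big),\qquad\He=\mch_V+\delta M(\delta\bx)W(\bx).
\]
Both $M$ and $\nabla M$ are bounded uniformly in $\delta$. We treat two settings at once. In each, $\He$ acts on a space $\mcx$, and $\mcy$ is a space of $\C^2$-valued functions of $s$.
\begin{itemize}
\item[(P)] {\it The plane.} The edge is admissible, the omnidirectional no-fold condition holds, and $\mcx=L^2(\R^2)$. If $\Sigma=\R$, then $\mcy=L^2(\R;\C^2)$. If the edge is closed, $\mcy$ consists of the functions with $f(s+\ell)=-f(s)$, with the norm of $L^2(0,\ell)$.
\item[(C)] {\it The cylinder.} The edge is $\gamma(s)=s\bt_\theta$, where $\bw=|\bw|\bt_\theta$ is a primitive vector of ${\bf U}$. The no-fold condition holds for $\bw$, and $|k_\parallel|\le\delta|\bw|$. The space $\mcx$ consists of the functions with $u(\bx+\bw)=e^{ik_\parallel}u(\bx)$ that are square integrable on a period strip. The space $\mcy$ consists of the functions with $f(s+\ell)=e^{ik_\parallel}f(s)$, where $\ell=\delta^2|\bw|$, with the norm of $L^2(0,\ell)$.
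\end{itemize}
Sobolev spaces carry these boundary conditions, and $\delta>0$ is small. Constants depend only on $V,W,\eta$, on $r_0$ and the bounds for the derivatives of $\theta$, and in (C) on $\bw$. For lines we take $r_0=1$, so in (P) the constants are the same for all lines. We write
\[
\mca=\delta^{-2}(\He-E_D),\qquad\|u\|_\mca=\|(\mca-i)u\|\quad(u\in H^2).
\]

A two-scale function is a finite sum $\psi(\bx,X)=\sum p_j(\bx)G_j(X)$ with smooth $p_j\in\chi$. We put $\psi^\flat(\bx)=\delta\psi(\bx,\delta\bx)$. The slow factors $G_j$ are required to satisfy $G_j^\flat\in\mcx$. Their norms are taken in the variable $X$, so that $\|G_j^\flat\|=\|G_j\|$. The chain rule gives
\begin{equation}\label{eq-twoscale}
(\He-E_D)\psi^\flat=\big((L_0+\delta L_1+\delta^2L_2)\psi\big)^\flat,
\end{equation}
where $L_1=2D_\bx\cdot D_X+M(X)W(\bx)$ and $L_2=-\Delta_X$.

\section{Near-energy approximation}\label{sec-near}

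We first list the matrix elements needed later. We then show that a function with $\|u\|_\mca\le1$ is a slow modulation of $\Phi$ whose envelope almost solves a Dirac equation.

\subsection{Bifurcation matrices}

The computation follows \cite[Sections 3, 4 and Appendix A]{CZ24}. We include it because we need the dependence on $\theta$ in one fixed basis.

\begin{proposition}\label{prop-mat}{\bf (Bifurcation matrices)}
The constant $c_\sharp$ is real. There are $m_1,m_2,m_3\in\R$ and $\beta,w\in\C$, independent of $\theta$, such that, as $4\times4$ matrices in $(j,l)$,
\begin{align}
\la\phi_j,\pp_\theta\phi_l\ra_\Omega&=v_F\,\sigma_3\otimes Z[e^{i\theta}]=v_F\,\bn_\theta\cdot\Gamma,\qquad\la\phi_j,W\phi_l\ra_\Omega=c_\sharp\Gamma_3,\label{eq-m1}\\
\la\pp_\theta\phi_j,\mcg\pp_\theta\phi_l\ra_\Omega&=m_1I+I\otimes Z[\beta e^{-2i\theta}],\label{eq-m2}\\
\la W\phi_j,\mcg W\phi_l\ra_\Omega&=m_2I+m_3\Gamma_3,\label{eq-m3}\\
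\la\pp_\theta\phi_j,\mcg W\phi_l\ra_\Omega&=i\sigma_2\otimes Z[we^{i\theta}].\label{eq-m4}
\end{align}
\end{proposition}

\begin{proof}
The operator $\mcg$ commutes with $\mcr,\mcp,\mct,\mcv_1$. We use three rules.

{\it Valleys.} The operators $\pp_\theta$ and $\mcg$ preserve each valley, while $W$ maps each valley into the sum of the other two. The functions $\phi_1,\phi_2$ lie in one valley and $\phi_3,\phi_4$ in another.

{\it Rotation.} Write $\mcr\phi_j=r_j\phi_j$, so that $(r_j)=(\tau,\bar\tau,\tau,\bar\tau)$. Since $\pp_\theta\mcr=\mcr\pp_{\theta+2\pi/3}$, each entry $t_{jl}(\theta)$ above satisfies $t_{jl}(\theta+2\pi/3)=\bar r_jr_l\,t_{jl}(\theta)$. Hence it contains the harmonic $e^{in\theta}$ only if $\tau^n=\bar r_jr_l$. Entries linear in $\pp_\theta$ have $n=\pm1$, quadratic ones have $n=0,\pm2$, and the others have $n=0$.

{\it Parity and conjugation.} Both $\mcp$ and $\mct$ anticommute with $\pp_\theta$ and commute with $W$. The map $\mcp$ exchanges the indices $1\leftrightarrow3$ and $2\leftrightarrow4$. The map $\mct$ exchanges $1\leftrightarrow4$ and $2\leftrightarrow3$, and conjugates inner products.

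Consider the two Hermitian matrices without $W$. By the first two rules they are block diagonal. Their $(1,2)$ entries are multiples of $e^{i\theta}$ and of $e^{-2i\theta}$, and their diagonal entries are zero and constant, respectively. The third rule makes the diagonal entries equal and determines the second block.

In the two Hermitian matrices without $\pp_\theta$, only the entries with $r_j=r_l$ survive. By the third rule the diagonal entries are equal, and the four other entries are equal and real. The diagonal of $\la\phi_j,W\phi_l\ra_\Omega$ vanishes by the first rule.

In \eqref{eq-m4} only $t_{14},t_{41},t_{23},t_{32}$ survive, and $t_{14}=we^{i\theta}$. The third rule gives $t_{32}=-t_{14}$, $t_{41}=-\overline{t_{14}}$ and $t_{23}=-t_{41}$.
\end{proof}

The constant $\beta$ depends only on $V$. It measures the trigonal warping of the cone.

\begin{lemma}\label{lem-warp}{\bf (Trigonal warping)}
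For small real $z$, let $q_\theta(z)$ be the squared difference of the two eigenvalues near $0$ of $L_0(z\bn_\theta)$ in the valley $\mcv_1=\tau$. Then
\begin{equation}\label{eq-warp}
q_\theta(z)=4v_F^2z^2-8v_F\,\Re(\beta e^{-3i\theta})\,z^3+O(z^4).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-m1} the two eigenvalues are $\pm v_F|z|+O(z^2)$. For $E=O(z)$, the Schur complement of $L_0(z\bn_\theta)-E$ onto the span of $\phi_1,\phi_2$ is
\[
Z[v_Fze^{i\theta}-\beta z^2e^{-2i\theta}]+(1-m_1)z^2-E+O(z^3).
\]
So the eigenvalues are $(1-m_1)z^2\pm|v_Fz-\beta e^{-3i\theta}z^2|+O(z^3)$.
\end{proof}

\begin{remark}\label{rem-mirror}
Suppose that $V$ is also invariant under reflection in the line $\R\bv_1$, and let $\theta_v$ be the angle of $\bv_1$. This reflection commutes with $\mcv_1$, so $q_\theta$ is even in $\theta-\theta_v$. Hence $\Re(\beta e^{-3i\theta})=\pm|\beta|\cos3(\theta-\theta_v)$. This vanishes for edges parallel to $\bv_1$, the zigzag direction of the underlying honeycomb. It is extremal for edges parallel to $\buu_2$, the armchair direction.
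\end{remark}

\subsection{Near-energy components}

By \eqref{eq-m1}, every $\C^4$-valued slow function $G$ satisfies
\begin{equation}\label{eq-D}
PL_1\Phi^TG=\Phi^T\mcd G,\qquad\mcd=v_F\,\Gamma\cdot D_X+c_\sharp M(X)\Gamma_3 .
\end{equation}
The operator $\mcd$ is self-adjoint on $H^1$, and $(\mcd\pm i)^{-1}:L^2\to H^1$ is bounded uniformly in $\delta$.

As in \cite{FLW16}, we separate near-energy and far-energy components by Bloch decomposition. Each $u\in\mcx$ is an integral $\int e^{i\bk\cdot\bx}u_\bk\,d\nu(\bk)$ with $u_\bk\in\chi$, and Plancherel's identity holds. In (P), $\nu$ is area on $\Omega^*$. In (C), it is length on $\{\bk\in\Omega^*:\bk\cdot\bw\in k_\parallel+2\pi\Z\}$. We call a slow function band-limited if its Fourier transform is carried by $\delta^{-1}\Omega^*$.

\begin{lemma}\label{lem-av}{\bf (Averaging)}
For smooth $p_1,p_2\in\chi$ and slow functions $G_1,G_2\in H^1$,
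\[
\big|\la(p_1G_1)^\flat,(p_2G_2)^\flat\ra-\la p_1,p_2\ra_\Omega\la G_1,G_2\ra\big|\le C\delta\|G_1\|_{H^1}\|G_2\|_{H^1},
\]
where $C$ depends on $p_1,p_2$. The left side is zero if $G_1$ and $G_2$ are band-limited.
\end{lemma}

\begin{proof}
The function $\bar p_1p_2-\la p_1,p_2\ra_\Omega$ is the divergence of a smooth periodic vector field. One integration by parts gives the bound. If $G$ is band-limited, the Bloch component of $(pG)^\flat$ at $\bk$ is $p$ times the Fourier transform of $G^\flat$ at $\bk$. The last claim then follows from Plancherel's identity.
\end{proof}

\begin{lemma}\label{lem-fiber}{\bf (Fiber estimate)}
For $\bk$ in the support of $\nu$ and periodic $v\in H^2$,
\[
\|Qv\|+|\bk|\,\|Pv\|\le C\|L_0(\bk)v\|.
\]
\end{lemma}

\begin{proof}
Let $|\bk|\le\varepsilon_0$ with $\varepsilon_0$ small. Apply $Q$ to $L_0(\bk)v$ and use that $L_0$ is invertible on $\Ran Q$. This gives
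\[
\|Qv\|_{H^2}\le C\|L_0(\bk)v\|+C|\bk|\,\|Pv\|.
\]
Now apply $P$ and use \eqref{eq-m1}:
\[
v_F|\bk|\,\|Pv\|\le\|L_0(\bk)v\|+C|\bk|\,\|Qv\|_{H^1}+|\bk|^2\|Pv\|\le C\|L_0(\bk)v\|+C|\bk|^2\|Pv\|.
\]
The last term can be absorbed, which proves the claim for these $\bk$.

For $|\bk|\ge\varepsilon_0$, the no-fold condition and compactness bound $L_0(\bk)^{-1}$ uniformly. In (C) we use that $\{\bk\cdot\bw\in2\pi\Z\}=\{\bk\cdot\bw=0\}+{\bf U}^*$, and that invertibility persists for small $k_\parallel$.
\end{proof}

\begin{proposition}\label{prop-near}{\bf (Near-energy approximation)}
For each $u\in H^2$ there is a $\C^4$-valued slow function $F\in H^1$ with
\[
\|u-(\Phi^TF)^\flat\|+\|\mcd F\|\le C\delta\|u\|_\mca,\qquad\|F\|\le C\|u\|_\mca .
\]
\end{proposition}

\begin{proof}
Assume $\|u\|_\mca=1$. Then $\|u\|\le1$, $\|\mca u\|\le1$ and $\|(\mch_V-E_D)u\|\le C\delta$. Split each $u_\bk$ into $Pu_\bk+Qu_\bk$. This gives $u=(\Phi^TF_0)^\flat+r$ with $F_0$ band-limited. By Lemma \ref{lem-fiber},
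\[
\|r\|\le C\delta,\qquad\|F_0\|_{H^1}\le C.
\]
We claim that
\begin{equation}\label{eq-weak}
|\la\mcd G,F_0\ra|\le C\delta\|G\|_{H^1}\qquad\text{for all }G\in H^1 .
\end{equation}
First let $G$ be band-limited. By \eqref{eq-twoscale},
\[
\delta\la(\Phi^TG)^\flat,\mca u\ra=\la(L_1\Phi^TG)^\flat,u\ra+\delta\la(\Phi^TL_2G)^\flat,u\ra .
\]
The left side is $O(\delta\|G\|)$. The function $(\Phi^TL_2G)^\flat$ is orthogonal to $r$, so the last term equals $\delta\la\nabla G,\nabla F_0\ra=O(\delta\|G\|_{H^1})$. In the remaining term, replacing $u$ by $(\Phi^TF_0)^\flat$ costs $O(\delta\|G\|_{H^1})$. Now use Lemma \ref{lem-av}, in its exact form for the part containing $D_XG$, and as an inequality for the part containing $MG$. By \eqref{eq-D}, this term is $\la\mcd G,F_0\ra+O(\delta\|G\|_{H^1})$. So \eqref{eq-weak} holds for band-limited $G$.

A general $G$ is a band-limited function plus a function $G_1$ with $\|G_1\|\le C\delta\|\nabla G\|$. Since $|\la\mcd G_1,F_0\ra|\le\|G_1\|\,\|\mcd F_0\|$, the claim follows.

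Take $G=(\mcd+i)^{-1}G'$ in \eqref{eq-weak}, with $G'\in L^2$ arbitrary. We find that $F_1=\mcd(\mcd-i)^{-1}F_0$ has norm $O(\delta)$. The function $F=F_0-F_1=-i(\mcd-i)^{-1}F_0$ satisfies $\mcd F=-iF_1$, and so has the required properties.
\end{proof}

\section{Multiscale expansions of edge states}\label{sec-multi}

The terms of order $\delta$ confine a state to the edge and leave an envelope $f\in\mcy$ free. The terms of order $\delta^2$ determine the operator that acts on $f$.

\subsection{Order $O(\delta)$ terms}

In the tube $|\delta\zeta|<r_0$ we use the coordinates $X=\delta^{-1}\gamma(s)+\zeta\bn$, where $\bn=\bn_{\theta(s)}$ and $\bt=\bt_{\theta(s)}$. With $\rho=1-\delta\zeta\theta'(s)\in[\frac12,\frac32]$,
\begin{equation}\label{eq-coord}
M=\eta(\zeta),\qquad dX=\delta^{-1}\rho\,ds\,d\zeta,\qquad\nabla_X=\bn\,\partial_\zeta+\delta\rho^{-1}\bt\,\partial_s .
\end{equation}
All derivatives of $\rho$ in $(s,\zeta)$ are bounded in the tube, and $\partial_\zeta\rho=O(\delta)$.

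Let $U_\theta=I\otimes e^{i\theta\sigma_3/2}$. Conjugation by $U_\theta$ fixes $\Gamma_3$ and replaces $Z[z]$ by $Z[e^{-i\theta}z]$ in the second tensor factor. In particular,
\[
U_\theta^*(\bn\cdot\Gamma)U_\theta=\Gamma_1,\qquad U_\theta^*(\bt\cdot\Gamma)U_\theta=-\Gamma_2,\qquad U_\theta^*\partial_\theta U_\theta=-\tfrac12\Gamma_1\Gamma_2 .
\]
The substitution $F=\delta^{1/2}\rho^{-1/2}U_{\theta(s)}\tilde F(s,\zeta)$ is unitary from $L^2(ds\,d\zeta)$ to $L^2(dX)$ on the tube. On a closed edge $\theta$ changes by $\pm2\pi$, so $\tilde F$ is antiperiodic. This explains the definition of $\mcy$.

Under this substitution, differentiating $\rho^{-1/2}$ in $\zeta$ adds $\frac{\delta\theta'}{2\rho}\Gamma_1$ to $\Gamma\cdot\nabla_X$. Differentiating $U_{\theta(s)}$ adds $\frac{\delta\theta'}{2\rho}\Gamma_2\Gamma_1\Gamma_2=-\frac{\delta\theta'}{2\rho}\Gamma_1$. These terms cancel, as they do for Dirac waveguides \cite{BBKO}, and $\mcd$ becomes
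\begin{equation}\label{eq-Dtube}
\tilde\mcd=\mcd_\perp-\delta v_F\Gamma_2S,
\end{equation}
where
\[
\mcd_\perp=v_F\Gamma_1D_\zeta+c_\sharp\eta\Gamma_3,\qquad S=\rho^{-1/2}D_s\rho^{-1/2}=\tfrac12(\rho^{-1}D_s+D_s\rho^{-1}).
\]

Put $\varsigma=\sgn c_\sharp$ and $\kappa=|c_\sharp|/v_F$, and define
\[
\alpha(\zeta)=c_\alpha\exp\Big(-\kappa\int_0^\zeta\eta\Big),\qquad\EE=\frac1{\sqrt2}\begin{pmatrix}I\\-i\varsigma\sigma_1\end{pmatrix}\in\C^{4\times2},
\]
with $c_\alpha>0$ chosen so that $\|\alpha\|=1$. The function $\alpha$ and its first three derivatives decay exponentially. We have $\mcd_\perp=-iv_F\Gamma_1(\partial_\zeta+\kappa\eta\,\Xi)$, where $\Xi=i\varsigma\Gamma_1\Gamma_3$ is a Hermitian involution. The columns of $\EE$ are an orthonormal basis of the $+1$ eigenspace of $\Xi$. Hence the kernel of $\mcd_\perp$ in $L^2(\R;\C^4)$ is $\alpha\EE\C^2$; these are the zero modes found in \cite{CZ24}. Since $\eta\to\pm1$, the essential spectrum of $\mcd_\perp$ is $\{|\lambda|\ge|c_\sharp|\}$, so the eigenvalue $0$ is isolated. Direct multiplication gives
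\begin{equation}\label{eq-E}
\begin{gathered}
\Gamma_2\EE=-\EE\sigma_2,\qquad\EE^*\Gamma_3\EE=0,\\
\EE^*(I\otimes Z[z])\EE=(\Re z)\,\sigma_1,\qquad\EE^*(i\sigma_2\otimes Z[z])\EE=-i\varsigma(\Re z)\,I .
\end{gathered}
\end{equation}

Fix a real cutoff $\varpi\in C_c^\infty(-\frac34r_0,\frac34r_0)$ equal to $1$ on $[-\frac12r_0,\frac12r_0]$. Let $\alpha_\delta$ be $\alpha(\zeta)\varpi(\delta\zeta)$ normalized in $L^2(\R)$. Then $\alpha_\delta-\alpha=O(e^{-c/\delta})$ in $H^3$. For $f\in\mcy$ define
\[
Kf=\delta^{1/2}\rho^{-1/2}\alpha_\delta(\zeta)\,U_{\theta(s)}\EE f(s),\qquad Jf=(\Phi^TKf)^\flat,
\]
extended by zero outside the tube. Thus $K$ is an isometry and $\|J\|\le C$. Explicitly,
\[
Jf=\delta^{3/2}\rho^{-1/2}\alpha_\delta(\zeta)\big(f_1(s)u_1(\bx;\theta(s))+f_2(s)u_2(\bx;\theta(s))\big),
\]
where
\begin{equation}\label{eq-u}
u_1=\frac{e^{i\theta/2}\phi_1-i\varsigma e^{-i\theta/2}\phi_4}{\sqrt2},\qquad u_2=\frac{e^{-i\theta/2}\phi_2-i\varsigma e^{i\theta/2}\phi_3}{\sqrt2}.
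\end{equation}
From \eqref{eq-coord} and $\alpha'=-\kappa\eta\alpha$ we obtain
\begin{equation}\label{eq-grad}
\|\nabla_XKf+\kappa\eta\,\bn\,Kf\|\le C\delta\|f\|_{H^1},\qquad\|Kf\|_{H^1}\le C(\|f\|+\delta\|f'\|).
\end{equation}
Lemma \ref{lem-av} then gives
\begin{equation}\label{eq-JJ}
|\la Jg,Jf\ra-\la g,f\ra|\le C\delta(\|g\|+\delta\|g'\|)(\|f\|+\delta\|f'\|).
\end{equation}

\begin{proposition}\label{prop-conc}{\bf (Concentration on the edge)}
For each $u\in H^2$ there is $f\in\mcy$ with
\[
\|u-Jf\|\le C\delta\|u\|_\mca,\qquad\|f\|_{H^1}\le C\|u\|_\mca .
\]
\end{proposition}

\begin{proof}
Assume $\|u\|_\mca=1$ and take $F$ from Proposition \ref{prop-near}. It suffices to find $f$ with $\|F-Kf\|\le C\delta$ and $\|f\|_{H^1}\le C$.

Write $F=F_{in}+F_++F_-$, where $F_{in}=\varpi(d(\delta X))F$ and $F_\pm$ is supported in $\{\pm d(\delta X)\ge r_0/2\}$. The cutoff has gradient $O(\delta)$, so $\mcd$ maps each piece to a function of norm $O(\delta)$. On the support of $F_\pm$ we have $|M\mp1|\le\frac12$. The operator $v_F\Gamma\cdot D_X\pm c_\sharp\Gamma_3$ has square $-v_F^2\Delta+c_\sharp^2$. Therefore $\|\mcd F_\pm\|\ge\frac12|c_\sharp|\,\|F_\pm\|$, and so $\|F_\pm\|\le C\delta$.

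Let $\tilde F$ represent $F_{in}$ in the tube. Since $\Gamma_2$ anticommutes with $\mcd_\perp$,
\[
\|\tilde\mcd\tilde F\|^2=\|\mcd_\perp\tilde F\|^2+\delta^2v_F^2\|S\tilde F\|^2-\delta v_F^2\la\tilde F,\Gamma_1\Gamma_2[D_\zeta,S]\tilde F\ra .
\]
This holds first for smooth $\tilde F$, and then by density. We have $[D_\zeta,S]=-\frac i2(bD_s+D_sb)$ with $b=\partial_\zeta(\rho^{-1})=O(\delta)$. So the last term is at most $C\delta^2\|\tilde F\|\,\|\partial_s\tilde F\|$ in absolute value. Also $\|\partial_s\tilde F\|\le C(\|S\tilde F\|+\|\tilde F\|)$. Young's inequality now gives
\[
\|\mcd_\perp\tilde F\|+\delta\|\partial_s\tilde F\|\le C\big(\|\tilde\mcd\tilde F\|+\delta\|\tilde F\|\big)\le C\delta .
\]
Set $f(s)=\EE^*\int\alpha(\zeta)\tilde F(s,\zeta)\,d\zeta$. Then $\|f\|_{H^1}\le C$. Because $0$ is isolated in the spectrum of $\mcd_\perp$, we have $\|\tilde F-\alpha\EE f\|\le C\|\mcd_\perp\tilde F\|\le C\delta$. Replacing $\alpha$ by $\alpha_\delta$ finishes the proof.
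\end{proof}

\subsection{Order $O(\delta^2)$ terms}

Let $I_\eta=\int\eta^2\alpha^2\,d\zeta>0$. With the constants of Proposition \ref{prop-mat}, define
\begin{equation}\label{eq-const}
m_\star=I_\eta\big(\kappa^2-\kappa^2m_1-m_2+2\varsigma\kappa\,\Re w\big),\qquad\mu(\theta)=-\kappa^2I_\eta\,\Re(\beta e^{-3i\theta}).
\end{equation}
The effective operator is
\begin{equation}\label{eq-B}
\mcb=v_F\sigma_2D_s+m_\star+\mu(\theta(s))\,\sigma_1 .
\end{equation}
It is self-adjoint in $\mcy$ with domain $H^1$.

Let $\Pi$ be the spectral projection of $D_s$ onto $[-\delta^{-1},\delta^{-1}]$ in $\mcy$. Then $\|(1-\Pi)g\|\le\delta\|g'\|$ for $g\in H^1$, and $\delta^j\|g^{(j)}\|\le\|g\|$ for $g\in\Ran\Pi$.

\begin{proposition}\label{prop-quasi}{\bf (Second-order approximation)}
There is a linear map $\Psi:\Ran\Pi\to H^2$ such that, for all $g\in\Ran\Pi$ and all $f\in\mcy$ of class $H^1$,
\begin{gather}
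\|\Psi g-Jg\|\le C\delta\|g\|,\qquad\|\mca\Psi g-J\mcb g\|\le C\|g\|,\label{eq-q1}\\
|\la\mca\Psi g,Jf\ra-\la\mcb g,f\ra|\le C\delta\big(\|g\|_{H^1}\|f\|+\|g\|\,\|f\|_{H^1}\big).\label{eq-q2}
\end{gather}
\end{proposition}

\begin{proof}
Let $G=Kg$. By \eqref{eq-coord}, $\|G\|_{H^3}+\|MG\|_{H^2}\le C\|g\|$. Define
\[
\psi^{(0)}=\Phi^TG,\qquad\psi^{(1)}=-\mcg L_1\psi^{(0)},\qquad\Psi g=(\psi^{(0)}+\delta\psi^{(1)})^\flat .
\]
The slow factors of $\psi^{(1)}$ are the components of $D_XG$ and $MG$. They are $O(\|g\|)$ in $H^2$, which gives the first bound in \eqref{eq-q1}. By \eqref{eq-twoscale} and \eqref{eq-D},
\[
\mca\Psi g=\delta^{-1}(\Phi^T\mcd G)^\flat+\varrho^\flat+\delta(L_2\psi^{(1)})^\flat,\qquad\varrho=L_2\psi^{(0)}+L_1\psi^{(1)} .
\]
The last term is $O(\delta\|g\|)$, and the slow factors of $\varrho$ are $O(\|g\|)$ in $H^1$.

For the first term use \eqref{eq-Dtube}. The function $\mcd_\perp\alpha_\delta\EE$ is exponentially small, $-\Gamma_2\EE=\EE\sigma_2$, and $|(S-D_s)g|\le C\delta|\zeta|(|g|+|g'|)$. The factor $|\zeta|$ is absorbed by the decay of $\alpha$. Hence, in $\mcx$,
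\begin{equation}\label{eq-res}
\mca\Psi g=J(v_F\sigma_2D_sg)+\varrho^\flat+O(\delta\|g\|_{H^1}).
\end{equation}
Since $\delta\|g\|_{H^1}\le C\|g\|$, this proves the second bound in \eqref{eq-q1}.

Now pair \eqref{eq-res} with $Jf$. In the rest of the proof, $\approx$ means equality up to the right side of \eqref{eq-q2}. Since $\sigma_2D_sg\in\Ran\Pi$, \eqref{eq-JJ} gives
\[
\la J(v_F\sigma_2D_sg),Jf\ra\approx\la v_F\sigma_2D_sg,f\ra .
\]
For $\varrho$, apply Lemma \ref{lem-av} and integrate by parts:
\[
\la\varrho^\flat,Jf\ra\approx\la\nabla Kg,\nabla Kf\ra-\int\la L_1\Phi^TKg,\mcg L_1\Phi^TKf\ra_\Omega\,dX .
\]
By \eqref{eq-grad} we may replace $\nabla_X$ by $-\kappa\eta\bn$ here. This replaces $L_1$ by $\eta(\zeta)Y_{\theta(s)}$, where $Y_\theta=i\kappa\pp_\theta+W$. Integrating in $\zeta$, we obtain
\[
\la\varrho^\flat,Jf\ra\approx I_\eta\big\la(\kappa^2-N(\theta(s)))g,f\big\ra,\qquad N(\theta)=\big(\la Y_\theta u_a,\mcg Y_\theta u_b\ra_\Omega\big)_{a,b=1,2}.
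\]
To compute $N$, conjugate \eqref{eq-m2}--\eqref{eq-m4} by $U_\theta$ and apply \eqref{eq-E}. The term quadratic in $\pp_\theta$ gives $\kappa^2(m_1+\Re(\beta e^{-3i\theta})\sigma_1)$. The term quadratic in $W$ gives $m_2$. One mixed term gives $(-i\kappa)(-i\varsigma\Re w)=-\varsigma\kappa\Re w$, and the other is its adjoint. Thus
\[
I_\eta(\kappa^2-N(\theta))=m_\star+\mu(\theta)\sigma_1,
\]
and \eqref{eq-q2} follows.
\end{proof}

\section{Rigorous formulation of the edge spectrum}\label{sec-main}

We can now state the main theorem and its consequences for straight edges.

\begin{theorem}\label{thm-main}{\bf (Effective operator on the edge)}
Assume (H1) and (H2), and consider setting (P) or (C). Let $\mcb$ be given by \eqref{eq-const} and \eqref{eq-B}. There are $C,\delta_0>0$ such that for $0<\delta<\delta_0$ there is an isometry $\mcj:\mcy\to\mcx$ with $\|\mcj f-Jf\|\le C\delta\|f\|_{H^1}$ and
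\begin{equation}\label{eq-main}
\bigg\|\Big(\frac{\He-E_D}{\delta^2}-i\Big)^{-1}-\mcj(\mcb-i)^{-1}\mcj^*\bigg\|\le C\delta .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-rat}{\bf (Edge state curves of a rational edge)}
In setting (C), put $k=k_\parallel/|\bw|$. There are $c_0,c_1,\delta_0>0$ such that the following hold for $0<\delta<\delta_0$ and $|k|\le c_0\delta$.
\begin{enumerate}
\item The spectrum of $\He$ in $[E_D-c_1\delta,E_D+c_1\delta]$ consists of exactly two eigenvalues, counted with multiplicity. They satisfy
\[
\mce_\pm(k)=E_D+\delta^2m_\star\pm\sqrt{v_F^2k^2+\delta^4\mu(\theta)^2}+O(\delta^3+\delta|k|).
\]
\item Each normalized eigenfunction for these eigenvalues has the form
\[
\psi=\Big(\frac{\delta}{|\bw|}\Big)^{1/2}e^{ik\bt_\theta\cdot\bx}\,\alpha(\delta\bn_\theta\cdot\bx)\,(a_1u_1+a_2u_2)+O_{H^2}(\delta),
\]
where $a\in\C^2$ is a unit vector and $u_1,u_2$ are given by \eqref{eq-u}.
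\item If $\mu(\theta)\neq0$, both eigenvalues are simple. For $\mce_+$ and $\mce_-$, one can take $a$ to be an eigenvector of $v_Fk\sigma_2+\delta^2\mu(\theta)\sigma_1$ with positive and negative eigenvalue, respectively.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-any}{\bf (Straight edges of arbitrary direction)}
In setting (P), fix $\Lambda>\max|\mu|$ and put $E_\star=E_D+\delta^2m_\star$. There are $C,\delta_0>0$ such that the following hold for $0<\delta<\delta_0$ and every straight edge, with normal $\bn_\theta$.
\begin{enumerate}
\item $\He$ has no $L^2(\R^2)$ spectrum in $\{|E-E_\star|<\delta^2|\mu(\theta)|-C\delta^3\}$.
\item Every $E$ with $\delta^2|\mu(\theta)|\le|E-E_\star|\le\Lambda\delta^2$ is within $C\delta^3$ of the spectrum.
\item Every unit vector in the spectral subspace of $\{|E-E_\star|\le\Lambda\delta^2\}$ is within $C\delta$ of $Jf$ for some $f$ with $\|f\|_{H^1}\le C$.
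\end{enumerate}
\end{theorem}

\begin{remark}
The model of \cite{CZ24} is setting (C), with $\eta(|{\bm l}_2|\,\cdot)$ in place of $\eta$, where ${\bm l}_2$ is the dual vector normal to the edge. The phase chosen there corresponds to $e^{i\theta/2}\phi_1$. By \eqref{eq-m2}, the quantity assumed nonzero there is $-|{\bm l}_2|^2\Re(\beta e^{-3i\theta})$. So \cite[Theorem 5.1]{CZ24} is the existence statement of Theorem \ref{thm-rat} for $k=0$ and $\mu(\theta)\ne0$, with error $o(\delta^2)$. The only hypothesis we add to those stated there is that $\eta'$ and $\eta''$ are bounded. For mirror symmetric $V$, the second-order condition fails for zigzag edges by Remark \ref{rem-mirror}, while Theorem \ref{thm-rat} does not require it.
\end{remark}

\begin{remark}
We do not determine the exact order of the splitting in the directions where $\mu(\theta)=0$; we only bound it by $O(\delta^3)$ at $k=0$. For irrational edges we locate the spectrum and show that its states lie along the edge, but we do not determine the spectral type.
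\end{remark}

The proof compares operators on different spaces through a weak intertwining relation, in the spirit of \cite{Post}. The residual in \eqref{eq-q1} is only $O(1)$. However, Proposition \ref{prop-conc} allows us to test it against the range of $J$ alone, where \eqref{eq-q2} applies.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-JJ}, the operator $\Pi J^*J\Pi$ on $\Ran\Pi$ is $I+O(\delta)$. On $\Ran\Pi$ define the isometry $\mcj=J(\Pi J^*J\Pi)^{-1/2}=J+O(\delta)$. On $\Ran(1-\Pi)$, let $\mcj$ be any isometry into the functions supported in $\{\frac34r_0<d(\delta^2\bx)<r_0\}$. These are orthogonal to $\Ran J$, so $\mcj$ is an isometry on $\mcy$. Moreover
\[
\|\mcj f-Jf\|\le C\delta\|f\|+C\|(1-\Pi)f\|\le C\delta\|f\|_{H^1}.
\]

Let $h\in\mcx$ with $\|h\|=1$, and let $u=(\mca-i)^{-1}h$. Proposition \ref{prop-conc} gives $f$ with $\|u-Jf\|\le C\delta$ and $\|f\|_{H^1}\le C$. For $g\in H^1$, write $\approx$ for equality up to $O(\delta\|g\|_{H^1})$. Then
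\begin{align*}
\la\mcj g,h\ra&\approx\la\Psi\Pi g,(\mca-i)u\ra=\la(\mca+i)\Psi\Pi g,u\ra\\
&\approx\la(\mca+i)\Psi\Pi g,Jf\ra\approx\la(\mcb+i)\Pi g,f\ra\approx\la(\mcb+i)g,f\ra .
\end{align*}
The first approximation uses $\|\mcj g-\Psi\Pi g\|\le C\delta\|g\|_{H^1}$. The second uses $\|(\mca+i)\Psi\Pi g\|\le C\|g\|_{H^1}$, which follows from \eqref{eq-q1}. The third uses \eqref{eq-q2}, \eqref{eq-q1} and \eqref{eq-JJ}. The fourth holds because the difference is $\la(1-\Pi)g,(\mcb-i)f\ra$.

Take $g=(\mcb+i)^{-1}g_0$ with $g_0\in\mcy$ arbitrary. Since $\|g\|_{H^1}\le C\|g_0\|$, we get $\|f-(\mcb-i)^{-1}\mcj^*h\|\le C\delta$. Finally,
\[
u=\mcj f+O(\delta)=\mcj(\mcb-i)^{-1}\mcj^*h+O(\delta),
\]
which is \eqref{eq-main}.
\end{proof}

From now on write $T=(\mca-i)^{-1}$ and $T'=\mcj(\mcb-i)^{-1}\mcj^*$. Let $\epsilon=C_1\delta$ be the right side of \eqref{eq-main}. Both operators are normal. Their spectra consist of $0$ and the images of $\sigma(\mca)$ and $\sigma(\mcb)$ under $\lambda\mapsto(\lambda-i)^{-1}$. A perturbation of norm at most $\epsilon$ of a normal operator has its spectrum within $\epsilon$ of the original one.

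\begin{lemma}\label{lem-spec}{\bf (Comparison of spectra)}
Consider setting (P), and let $\delta$ be small.
\begin{enumerate}
\item For each $\Lambda$ there is $C_\Lambda$ such that every $\lambda\in\sigma(\mca)$ with $|\lambda|\le\Lambda$ satisfies $\dist(\lambda,\sigma(\mcb))\le C_\Lambda\delta$. The same holds with $\mca$ and $\mcb$ exchanged.
\item If $\mathcal I$ is a compact interval whose endpoints are not in $\sigma(\mcb)$, then $\|1_{\mathcal I}(\mca)-\mcj1_{\mathcal I}(\mcb)\mcj^*\|\le C_{\mathcal I}\delta$. In particular the two spectral projections have equal rank.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectra of $T$ and $T'$ are within $\epsilon$ of each other, which gives the first claim. They lie on the circle that is the image of $\R\cup\{\infty\}$. Choose a contour that encloses the image of $\mathcal I$ and meets this circle only at the images of the endpoints. In setting (P), $\mcb$ does not depend on $\delta$, so the contour has a fixed positive distance from $\sigma(T')$. The Riesz formula gives the second claim.
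\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-any}]
For constant $\theta$, the Fourier transform gives $\sigma(\mcb)=\{|\lambda-m_\star|\ge|\mu(\theta)|\}$. The first two claims follow from Lemma \ref{lem-spec}(1), whose constants are the same for all lines. The third follows from Proposition \ref{prop-conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rat}]
{\it Counting.} Let $\xi=k/\delta^2$ and $\la\xi\ra=(1+\xi^2)^{1/2}$. For $a\in\C^2$ put $g_a=\ell^{-1/2}e^{i\xi s}a$. Then $\mcb g_a=g_{Ba}$, where
\[
B=m_\star+v_F\xi\sigma_2+\mu(\theta)\sigma_1 .
\]
The other Fourier modes in $\mcy$ have frequencies of size at least $c\delta^{-2}$.

Choose $c_0=\min\{1,(20C_1v_F)^{-1}\}$. For small $\delta$, the eigenvalues $\lambda$ of $B$ satisfy $|\lambda-i|\le(10\epsilon)^{-1}$. So $T'$ has two eigenvalues of modulus at least $10\epsilon$, and the rest of its spectrum has modulus at most $\epsilon$. For $0\le t\le1$, the spectrum of $T'+t(T-T')$ avoids $\{2\epsilon<|z|<9\epsilon\}$. The rank of the Riesz projection for $\{|z|\ge9\epsilon\}$ is therefore constant in $t$.

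It follows that the spectrum of $\mca$ in $\{|\lambda-i|<(2\epsilon)^{-1}\}$ consists of exactly two eigenvalues, and that both satisfy $|\lambda-i|\le(9\epsilon)^{-1}$. This proves the count with $c_1=(4C_1)^{-1}$. Let $P_\mca$ be the corresponding spectral projection.

{\it Asymptotics.} Since $c_0\le1$, we have $g_a\in\Ran\Pi$ and $\delta\la\xi\ra\le C$. Define $\Theta:\C^2\to\mcx$ by $\Theta a=\Psi g_a$. Proposition \ref{prop-quasi} and \eqref{eq-JJ} give
\[
\Theta^*\Theta=I+O(\delta),\qquad\mca\Theta-\Theta B=O(1),\qquad\Theta^*\mca\Theta=B+O(\delta\la\xi\ra).
\]
The spectrum of $\mca$ on $\Ran(1-P_\mca)$ is at distance at least $c/\delta$ from that of $B$. Applying the second relation to the eigenvectors of $B$, we find $(1-P_\mca)\Theta=O(\delta)$. Since $\|\mca\Theta\|\le C\la\xi\ra$, it follows that $\Theta^*P_\mca\mca\Theta=B+O(\delta\la\xi\ra)$. The map
\[
\hat\Theta=P_\mca\Theta(\Theta^*P_\mca\Theta)^{-1/2}=\Theta+O(\delta)
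\]
is unitary from $\C^2$ onto $\Ran P_\mca$, and
\[
\hat\Theta^*\mca\hat\Theta=B+O(\delta\la\xi\ra).
\]
The eigenvalues of $B$ are $m_\star\pm(v_F^2\xi^2+\mu(\theta)^2)^{1/2}$. Multiplying by $\delta^2$ gives the formula for $\mce_\pm$.

Each normalized eigenfunction is $\psi=\hat\Theta a=Jg_a+O(\delta)$ for a unit vector $a$. By \eqref{eq-twoscale}, $(\He-E_D)Jg_a=O(\delta)$, and also $(\He-E_D)\psi=O(\delta)$. Elliptic regularity gives $\|\psi-Jg_a\|_{H^2}\le C\delta$. Replacing $\alpha_\delta$ by $\alpha$ gives the second claim.

If $\mu(\theta)\ne0$, the eigenvalues of $B$ are at least $c\la\xi\ra$ apart. A perturbation of size $O(\delta\la\xi\ra)$ leaves them simple and moves the eigenvectors by $O(\delta)$. This gives the third claim.
\end{proof}

\section{Topological interpretations: corner states}\label{sec-corner}

The spectrum of a straight edge shows only $|\mu(\theta)|$. The sign becomes visible when two edges are joined. It determines the index of $v_F\partial_s+\mu(\theta(s))$, and with it the parity of the number of states bound to the junction.

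\begin{theorem}\label{thm-corner}{\bf (Corner states)}
In setting (P), let $\Sigma=\R$ and suppose that $\theta(s)\to\theta_\pm$ as $s\to\pm\infty$. Assume that $\mu_\pm=\mu(\theta_\pm)\neq0$. Fix $0<r<\min|\mu_\pm|$ with $m_\star+r\notin\sigma(\mcb)$. Then the following hold for small $\delta$.
\begin{enumerate}
\item The $L^2(\R^2)$ spectrum of $\He$ in $\{|E-E_D-\delta^2m_\star|\le r\delta^2\}$ consists of finitely many eigenvalues. Their number, with multiplicity, is odd if $\mu_+\mu_-<0$ and even if $\mu_+\mu_->0$.
\item If $\mu_+\mu_-<0$, exactly one of them equals $E_D+\delta^2m_\star+O(\delta^3)$, and it is simple. It has a normalized eigenfunction $Jf_0+O_{L^2}(\delta)$, where
\[
f_0(s)=c\,\exp\Big(-\frac{\sgn\mu_+}{v_F}\int_0^s\mu(\theta(t))\,dt\Big)\,e,\qquad\|f_0\|=1 .
\]
Here $e=(1,0)^T$ if $\mu_+>0$, and $e=(0,1)^T$ if $\mu_+<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
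We have
\[
\mcb-m_\star=\begin{pmatrix}0&-v_F\partial_s+\mu(\theta(s))\\v_F\partial_s+\mu(\theta(s))&0\end{pmatrix}.
\]
The essential spectrum of this operator is $\{|\lambda|\ge\min|\mu_\pm|\}$, so it has finitely many eigenvalues in $[-r,r]$. It anticommutes with $\sigma_3$, so its nonzero eigenvalues come in pairs $\pm\lambda$ of equal multiplicity. The equation for its kernel consists of two scalar equations, with solutions $\exp(\mp v_F^{-1}\int_0^s\mu)$. If $\mu_+\mu_->0$, neither solution is in $L^2$. If $\mu_+\mu_-<0$, exactly one is, and it gives $f_0$.

Apply Lemma \ref{lem-spec}(2) to $[m_\star-r,m_\star+r]$ to get the first claim. For the second, apply it to a small fixed interval around $m_\star$, and use Lemma \ref{lem-spec}(1) and $\mcj f_0=Jf_0+O(\delta)$.
\end{proof}

Since $\mu(\theta+\pi/3)=-\mu(\theta)$, an edge that starts in a direction with $\mu\neq0$ and turns by $\pm\pi/3$ always binds a state. This is a $120^\circ$ corner. A turn by $\pm2\pi/3$ binds an even number of states, possibly none. The conclusion does not depend on how the corner is rounded, provided the rounding takes place on the scale $\delta^{-2}$. Corners that are sharp on the scale of the lattice are not covered.

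For a closed edge, $\mcb$ has compact resolvent. Let $\mathcal I$ be a compact interval whose endpoints are not eigenvalues of $\mcb$. By Lemma \ref{lem-spec}, the spectrum of $\He$ in $E_D+\delta^2\mathcal I$ consists of the eigenvalues $E_D+\delta^2\lambda_j+O(\delta^3)$, where $\lambda_j$ runs with multiplicity over the antiperiodic eigenvalues of $\mcb$ in $\mathcal I$.

\section{A typical example}\label{sec-ex}

The gap in Theorem \ref{thm-any} and the states in Theorem \ref{thm-corner} require $\beta\ne0$. We now check this, together with the other hypotheses, for deep wells. Normalize $|\bv_1|=1$ and let ${\bf V}=\Z\bv_1\oplus\Z\bv_2$. Let $V_0$ be smooth and radial, with sufficiently small support and $-1\le V_0\le0$. Suppose that it takes the value $-1$ only at the origin, where its Hessian is nondegenerate. Put
\[
V(\bx)=\lambda^2\sum_{{\bf y}\in\pm\frac13(\bv_1+\bv_2)+{\bf V}}V_0(\bx-{\bf y}).
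\]
Let $E_-(\bk)\le E_+(\bk)\le E_3(\bk)$ be the lowest three bands of $\mch_V$ with respect to ${\bf V}$, and let $\omega(\bk)=|1+e^{i\bk\cdot\bv_1}+e^{i\bk\cdot\bv_2}|$. Modulo the dual lattice of ${\bf V}$, the zeros of $\omega$ are $\pm\bK$, where $\bK\cdot\bv_1=-\bK\cdot\bv_2=2\pi/3$.

We use the following result of Fefferman, Lee-Thorp and Weinstein \cite[Theorem 6.1 and Proposition 4.1]{FLW18}. For large $\lambda$ there are $E_D$ and $h_\lambda$, with $e^{-C\lambda}\le h_\lambda\le e^{-c\lambda}$, such that
\begin{equation}\label{eq-tb}
|E_\pm(\bk)-E_D\mp h_\lambda\omega(\bk)|\le e^{-c\lambda}h_\lambda\omega(\bk)\qquad\text{for all }\bk\in\R^2 .
\end{equation}
This combines their estimates near and away from the zeros of $\omega$, in the case of no derivatives.

\begin{theorem}\label{thm-ex}{\bf (The strong binding regime)}
For all large $\lambda$, (H1) and the omnidirectional no-fold condition hold. Condition (H2) holds for every folding symmetry breaking potential $W$ outside a hyperplane. As $\lambda\to\infty$,
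\[
\Re(\beta e^{-3i\theta})=-\big(\tfrac18+o(1)\big)\,h_\lambda\cos3(\theta-\theta_v).
\]
In particular, $\mu(\theta)\neq0$ for every edge that is not parallel to a zigzag direction.
\end{theorem}

\begin{proof}
{\it The third band.} Let $e_0<e_1$ be the lowest two eigenvalues of $-\Delta+\lambda^2V_0$ on $\R^2$. By the harmonic approximation \cite{Si}, $e_0,e_1=-\lambda^2+O(\lambda)$ and $e_1-e_0\ge c\lambda$. Take a fixed partition $j_A^2+j_B^2+j_0^2=1$ of $\R^2/{\bf V}$, where $j_A$ and $j_B$ equal $1$ on the two wells and are supported in disjoint discs. By the IMS formula, the quadratic form of each Bloch fiber is at least $e_1-C$ on a subspace of codimension two. Hence $E_3(\bk)\ge e_1-C$. Cutting off the two atomic ground states with $j_A$ and $j_B$ gives $E_+(\bk)\le e_0+C$. Thus $E_3(\bk)\ge E_D+2$ for large $\lambda$.

{\it The hypotheses.} The spectrum of $L_0(\bk)+E_D$ is the union of the ${\bf V}$-Bloch spectra at $\bk$ and $\bk\pm\bK$, one for each valley. By \eqref{eq-tb}, it contains $E_D$ only for $\bk\in{\bf U}^*$. This is the omnidirectional no-fold condition.

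At $\bk=0$ the kernel has dimension two in each of the valleys $\tau,\bar\tau$, and is trivial in the third. By \eqref{eq-tb} the two eigenvalues split linearly, so the matrix of $\pp_\theta$ on the kernel in the valley $\tau$ is nonzero. By the rotation rule in the proof of Proposition \ref{prop-mat}, the two eigenvalues of $\mcr$ on this kernel are distinct. The map $\mcp\mct$ preserves the valley and conjugates these eigenvalues, so they are $\tau$ and $\bar\tau$. This proves (H1).

The function $W=2\Re(\bar\phi_1\phi_3)$ is a folding symmetry breaking potential. For it, $c_\sharp=\|\phi_1\phi_3\|_\Omega^2$, which is positive by unique continuation. So the linear functional $W\mapsto c_\sharp$ is nonzero.

{\it The warping constant.} We need a third derivative at the Dirac point, which \eqref{eq-tb} does not give directly. We obtain it from analyticity. In the valley $\tau$, for complex $E$ with $|E|=1$, we have $\|(L_0-E)^{-1}\|\le1$. Since $|V|+|E_D|\le C\lambda^2$, we also have $\|\pp_\theta(L_0-E)^{-1}\|\le C\lambda$. Therefore, for complex $|z|\le r=c/\lambda$, the operator $L_0+z\pp_{\theta_v}+z^2$ has exactly two eigenvalues in the unit disc in this valley, and none on its boundary. Their squared difference $q_{\theta_v}(z)$ is analytic and bounded by $4$.

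For real $z$ we have $\omega(\bK+z\bv_1)=|1+2\cos(\frac z2-\frac{2\pi}3)|$. Set
\[
\varphi(z)=h_\lambda^{-2}q_{\theta_v}(z)-4\big(1+2\cos(\tfrac z2-\tfrac{2\pi}3)\big)^2 .
\]
Then $|\varphi|\le e^{C\lambda}$ on the disc $|z|\le r$. By \eqref{eq-tb}, $|\varphi|\le Ce^{-c\lambda}$ on $[-r,r]$. The Taylor polynomial of $\varphi$ of degree $n$ differs from $\varphi$ by at most $2^{-n}e^{C\lambda}$ on $|z|\le r/2$. Take $n=\lceil C'\lambda\rceil$ with $C'$ large. The polynomial is then bounded by $Ce^{-c\lambda}$ on $[-r/2,r/2]$. Markov's inequality for polynomials gives
\[
|\varphi^{(j)}(0)|\le C(2n^2/r)^je^{-c\lambda}\to0\qquad(j=2,3).
\]
Now $4(1+2\cos(\frac z2-\frac{2\pi}3))^2=3z^2+\frac{\sqrt3}2z^3+O(z^4)$. Comparison with \eqref{eq-warp} shows that
\[
v_F/h_\lambda\to\tfrac{\sqrt3}2,\qquad\Re(\beta e^{-3i\theta_v})/h_\lambda\to-\tfrac18 .
\]
The potential is mirror symmetric, so Remark \ref{rem-mirror} gives the formula for all $\theta$.
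\end{proof}

Fix such a $\lambda$ and $W$. For small $\delta$, every straight edge that is not zigzag has a gap of order $\delta^2$ in its spectrum, and every rounded $120^\circ$ corner between two such edges binds a state.

\end{document}
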